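# A short proof of the structure theorem for Galois automorphisms of a SIC, with the exact kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structure theorem of Appleby, Yadsan-Appleby and Zauner describes the Galois automorphisms that preserve the extended Clifford orbit of a simple SIC fiducial. We give a short proof, using only the overlap function and one subgroup of a direct product. The proof also determines the kernel in the theorem exactly, which reveals a necessary correction. The original argument takes a certain subgroup $T$ to be trivial. We prove the theorem modulo $T$ for every algebraic simple fiducial, and verbatim whenever $T=1$. Without the correction the statement is false in dimension 3, and in any other dimension it implies that there are only finitely many simple fiducials.

## 1. Setting and results

### Definitions

Let $d\ge2$. Put $n=d$ for odd $d$ and $n=2d$ for even $d$, so that $\tau=-e^{\pi i/d}$ is a primitive $n$-th root of unity. Let $V=(\mathbb Z/n)^2$, with the form $\langle p,q\rangle=p_2q_1-p_1q_2$. For $p\in V$ define an operator on $\mathbb C^d$ by
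$$D_p|r\rangle=\tau^{p_1p_2+2p_2r}\,|r+p_1\rangle\qquad(r\in\mathbb Z/d).$$
Then
$$D_pD_q=\tau^{\langle p,q\rangle}D_{p+q},\qquad D_p^\dagger=D_{-p},\qquad D_{p+dv}=\tau^{d\langle p,v\rangle}D_p=\pm D_p. \tag{1}$$
As $p$ runs over representatives modulo $d$, the $D_p$ form a basis of the $d\times d$ matrices.

Write $\mathrm{GL}=\mathrm{GL}_2(\mathbb Z/n)$, and let $\mathrm{ESL}$ be its subgroup of matrices of determinant $\pm1$. For each $F\in\mathrm{ESL}$ there is an operator $U_F$ with $U_FD_pU_F^{-1}=D_{Fp}$. It is unitary if $\det F=1$ and antiunitary if $\det F=-1$ [A]. The *extended Clifford group* consists of the operators $e^{i\xi}D_qU_F$. It acts on projectors by conjugation.

A *fiducial* is a rank-one orthogonal projector $\Pi$ whose *overlap function*
$$\chi(p)=\chi_\Pi(p)=\operatorname{Tr}(\Pi D_p)$$
satisfies $|\chi(p)|^2=1/(d+1)$ for $p\notin dV$. Following [AYZ], we call $\Pi$ *simple* if:

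* **(S1)** every extended Clifford operator that fixes $\Pi$ has the form $e^{i\xi}U_F$;
* **(S2)** $\Pi$ is fixed by a unitary $D_qU_F$ with $F\ne I$ and $\operatorname{tr}F\equiv-1\pmod d$.

Fix a simple fiducial $\Pi$ with algebraic entries. Put
$$S=\{(\det F)F:\ U_F\text{ fixes }\Pi\},$$
and let $N$ be the normalizer of $S$ in $\mathrm{GL}$.

Let $E$ be the normal closure of $\mathbb Q(\Pi,\tau)$ over $\mathbb Q$, and let $\bar E=E(\sqrt d)$. Automorphisms act on matrices entrywise. Let $\mathcal G_0$ be the set of $g\in\operatorname{Gal}(E/\mathbb Q)$ that commute with complex conjugation $c$ and take $\Pi$ into its own extended Clifford orbit. Define $\bar{\mathcal G}_0\subseteq\operatorname{Gal}(\bar E/\mathbb Q)$ in the same way.

Write $g\tau=\tau^{k_g}$ and $H_g=\operatorname{diag}(1,k_g)$. The map $f:\mathcal G_0\to N/S$ of [AYZ] is
$$f(g)=(\det F)F^{-1}H_g\,S,\quad\text{where}\quad g\Pi=(D_qU_F)\Pi(D_qU_F)^{-1},\quad 3q\equiv0 \pmod d. \tag{2}$$
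The same formula gives $\bar f:\bar{\mathcal G}_0\to N/S$. That these are well-defined homomorphisms is part of what must be proved. Their kernels are denoted $\mathcal G_1$ and $\bar{\mathcal G}_1$.

### Previous work

The structure theorem of Appleby, Yadsan-Appleby and Zauner [AYZ, §6] is the following statement.

> **(★)** There is a subgroup $K\le N/S$ with $\mathcal G_0/\mathcal G_1\cong\bar{\mathcal G}_0/\bar{\mathcal G}_1\cong K$. The group $\mathcal G_1$ is trivial or $\mathbb Z_2$. The group $\bar{\mathcal G}_1$ is trivial, $\mathbb Z_2$ or $\mathbb Z_2\oplus\mathbb Z_2$.

Later work, such as [ACFW, §2] and [DS], builds on this result. I know of no other proof for an arbitrary simple fiducial.

The proof in [AYZ] computes the Galois conjugates of the $U_F$ from explicit matrices. It then chooses a Clifford operator for each $g$, derives a cocycle identity, and puts the chosen operators in normal form. Separate lemmas treat the normalizer, multiplicativity and the kernel. Three of these steps split according to the parity of $d$ and rely on Appleby's determination of the kernel of $(q,F)\mapsto D_qU_F$ modulo phases.

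### What is new

Consider the triple products
$$t(p,q)=\chi(p)\chi(q)\chi(-p-q),$$
and let $B$ be the field generated by $\tau$ and all the $t(p,q)$. Up to powers of $\tau$, the $t(p,q)$ are the traces of products of three projectors of the SIC, its standard unitary invariants [AFF]. Put
$$T=\{g\in\mathcal G_0:\ g|_B=\mathrm{id}\},\qquad \bar T=\{g\in\bar{\mathcal G}_0:\ g|_{B(\sqrt d)}=\mathrm{id}\}.$$

**Theorem 1.** *Let $\Pi$ be any algebraic simple fiducial, in any dimension $d\ge2$.*

1. *The sets $\mathcal G_0$ and $\bar{\mathcal G}_0$ are groups, and $f$ and $\bar f$ are well-defined homomorphisms with the same image $K\le N/S$. Thus $\mathcal G_0/\mathcal G_1\cong\bar{\mathcal G}_0/\bar{\mathcal G}_1\cong K$.*
2. *Each kernel consists exactly of the elements that fix $\tau+\tau^{-1}$ and all the $t(p,q)$.*
3. *There are embeddings $\mathcal G_1/T\hookrightarrow\mathbb Z_2$, $\ \bar{\mathcal G}_1/\bar T\hookrightarrow\mathbb Z_2\oplus\mathbb Z_2$ and $\bar T\hookrightarrow T$.*

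*In particular, (★) holds whenever $T=1$.*

**Corollary 2.** *Suppose that $\mathbb Q(\Pi,\tau)$ is normal over $\mathbb Q$. Then (★) holds if and only if $T=1$. This is the case if $3\nmid d$. For any $d$, it is also the case if $\mathcal G_0$ is abelian and some element of $\mathcal G_1$ inverts $\tau$.*

The corollary covers all the exact solutions with $d>3$ analysed in [AYZ] and [ACFW]. For those solutions, Observations 6 and 7 of [ACFW] record that $\mathbb Q(\Pi,\tau)$ is normal and that $\mathcal G_0$ is abelian. They also record an element of $\mathcal G_0$ that inverts $\tau$ and multiplies $\chi$ by a character. That element lies in $\mathcal G_1$ by Theorem 1(2).

The main contribution is the proof, which is complete in Sections 2 and 3. It needs no formula for $U_F$, no Galois conjugates of $U_F$, no cocycle identity and no description of the Clifford kernel. Well-definedness, the normalizer property and multiplicativity all follow from one observation, the one behind Goursat's lemma. Two ideas are retained from [AYZ]: the action on overlaps, and the use of the order-three symmetry to restrict displacements. No lemma of [AYZ] is assumed.

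### Why $T$ appears

I do not prove (★) verbatim for all simple fiducials, because it is false in that generality. The kernel lemma of [AYZ, §6] asserts that an element $g$ of the kernel with $k_g=1$ acts trivially on $E$. This is precisely the assertion $T=1$, and the argument given for it has two gaps.

* It deduces $g\Pi=\Pi$, omitting the factor $D_q$ in (2). This matters when $3\mid d$.
* From $g\Pi=\Pi$ and $g\tau=\tau$ it deduces that $g$ fixes the normal closure $E$. This is unjustified, in any dimension, unless $\mathbb Q(\Pi,\tau)$ is known to be normal.

Theorem 1 therefore contains everything that the original argument establishes about (★), under the same hypotheses. Section 4, which the proof does not use, shows that each gap produces counterexamples.

## 2. The overlap function

Let $\Lambda$ be the group of characters $\lambda:V\to\mathbb C^\times$ with $\lambda^d=1$. These are the characters $\lambda_q(p)=\tau^{2\langle p,q\rangle}$. Call a character *cubic* if $\lambda^3=1$. Every cubic character lies in $\Lambda$, and if $3\nmid d$ the only one is $1$.

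By the basis property, a matrix is determined by its overlap function. We have $D_q^{-1}D_pD_q=\lambda_q(p)D_p$ and $\overline{\chi(p)}=\chi(-p)$. Conjugation by an antiunitary replaces a trace by its complex conjugate. Hence
$$(D_qU_F)\Pi(D_qU_F)^{-1}\ \text{ has overlap function }\ \lambda_q\cdot(\chi\circ M),\qquad M=(\det F)F^{-1}. \tag{3}$$
As $(q,F)$ varies, $(\lambda_q,M)$ runs over all of $\Lambda\times\mathrm{ESL}$. Since $M^{-1}=(\det F)F$, we also obtain
$$S=\{M\in\mathrm{ESL}:\ \chi\circ M=\chi\}.$$
Finally, the definition of $D_p$ gives $gD_p=D_{H_gp}$, so
$$g\circ\chi=\chi_{g\Pi}\circ H_g. \tag{4}$$

**Lemma 3.**

* **(a)** *If $\chi=\lambda\cdot(\chi\circ M)$ with $\lambda\in\Lambda$ and $M\in\mathrm{ESL}$, then $\lambda^2=1$.*
* **(b)** *If $\varepsilon$ is a character with $\varepsilon^2=1$, then $\varepsilon\chi=\chi\circ M$ for some $M\equiv I\pmod d$ with $\det M=1$.*
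* **(c)** *There is $L\in S$ such that every $\lambda\in\Lambda$ with $\lambda\circ L=\lambda$ is cubic.*

*Proof.* (a) By (3), the corresponding operator $D_qU_F$ fixes $\Pi$. By (S1) it equals some $e^{i\xi}U_{F'}$. Conjugating $D_p$ by both operators gives $\lambda(Fp)^{-1}D_{Fp}=D_{F'p}$. By (1) and the basis property, proportional displacement operators differ by at most a sign.

(b) If $d$ is odd, then $\varepsilon=1$. If $d$ is even, then $\tau^d=-1$ and $\varepsilon(p)=(-1)^{\langle p,v\rangle}$ for some $v$. The transvection $Mp=p+d\langle p,v\rangle v$ has determinant $1$, and (1) gives $D_{Mp}=\varepsilon(p)D_p$.

(c) By (S2) and (3), $\chi=\varepsilon\cdot(\chi\circ F^{-1})$ with $\varepsilon\in\Lambda$, $\det F=1$ and $\operatorname{tr}F\equiv-1\pmod d$. By (a) and (b), $\chi\circ F^{-1}=\varepsilon\chi=\chi\circ M$ with $M$ as in (b). So $L=MF$ lies in $S$, and Cayley–Hamilton gives $I+L+L^2\equiv0\pmod d$. If $\lambda\in\Lambda$ is $L$-invariant, then $\lambda(p)^3=\lambda(p+Lp+L^2p)=1$. ∎

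## 3. Proof of the structure theorem

Steps 1–3 are written for $E$ and apply word for word to $\bar E$.

Let $C$ be the centralizer of $c$ in the Galois group. By (3) and (4), an element $g\in C$ lies in $\mathcal G_0$ if and only if
$$g\circ\chi=\lambda\cdot(\chi\circ G),\qquad\det G=\pm k_g, \tag{5}$$
for some $\lambda\in\Lambda$ and $G\in\mathrm{GL}$. Define
$$R=\{(g,G)\in C\times\mathrm{GL}:\ \text{(5) holds with a cubic }\lambda\}.$$

**Step 1: $R$ projects onto $\mathcal G_0$.** Suppose (5) holds. Since $\chi$ is $L$-invariant, so is $g\circ\chi$. Thus
$$\lambda\cdot(\chi\circ G)=(\lambda\circ L)\cdot(\chi\circ GL).$$
Divide by $\lambda$, compose with $G^{-1}$, and apply Lemma 3(a) to the matrix $GLG^{-1}$. This gives $\lambda^2\circ L=\lambda^2$, so $\lambda^6=1$ by Lemma 3(c).

By Lemma 3(b), $(\lambda^3\circ G^{-1})\chi=\chi\circ M$ for some $M$ of determinant $1$. Therefore
$$g\circ\chi=\lambda^{-2}\cdot(\chi\circ MG).$$
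Since $\lambda^{-2}$ is cubic, $(g,MG)\in R$.

**Step 2: the homomorphism.** If $(g,G),(g',G')\in R$ have characters $\lambda,\lambda'$, then
$$gg'\circ\chi=(g\circ\lambda')\,(\lambda\circ G')\cdot(\chi\circ GG').$$
So $R$ is a subgroup of the finite group $C\times\mathrm{GL}$, and its image $\mathcal G_0$ is a group.

If $(1,G)\in R$, its character satisfies $\lambda^3=1$ and, by Lemma 3(a), $\lambda^2=1$. Hence the kernel of $R\to\mathcal G_0$ is $\{1\}\times S$. A kernel is normal, so the second coordinate of every element of $R$ lies in $N$. The second projection therefore induces a homomorphism
$$\mathcal G_0\cong R/(\{1\}\times S)\longrightarrow N/S.$$
By (3) and (4) this is the map $f$ of (2), because $\lambda_q$ is cubic exactly when $3q\equiv0\pmod d$.

**Step 3: the kernel.** Let $g\in\mathcal G_0$. Since $\chi$ has no zeros, we may put $\mu_g=(g\circ\chi)/\chi$. Then $g\in\ker f$ if and only if $(g,I)\in R$, that is, $k_g=\pm1$ and $\mu_g$ is a cubic character.

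The first condition says that $g$ fixes $\tau+\tau^{-1}$. The second implies that $g$ fixes every $t(p,q)$.

Conversely, suppose that $g$ fixes every $t(p,q)$. Then $\mu_g(p)\mu_g(q)\mu_g(-p-q)=1$ and $\mu_g(0)=1$, so $\mu_g$ is a character. Like $\chi$, it equals $1$ on $dV$ and is $L$-invariant. So it is cubic by Lemma 3(c). This proves part 2.

**Step 4: the two fields.** Every extension to $\bar E$ of an element of $\mathcal G_0$ sends the real number $\sqrt d$ to $\pm\sqrt d$, so it still commutes with $c$. Hence the restriction map $\bar{\mathcal G}_0\to\mathcal G_0$ is onto. Condition (5) depends only on $g|_E$, so $f$ and $\bar f$ have the same image. This completes part 1.

By part 2, the homomorphisms
$$\mathcal G_1\to\{\pm1\},\quad g\mapsto k_g,\qquad\qquad\bar{\mathcal G}_1\to\{\pm1\}^2,\quad g\mapsto\bigl(k_g,\ g(\sqrt d)/\sqrt d\bigr)$$
have kernels $T$ and $\bar T$. An element of $\bar T$ fixes $\sqrt d$, so it is determined by its restriction to $E$, which lies in $T$. This proves part 3, and Theorem 1. ∎

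**Proof of Corollary 2.** By hypothesis, $E$ is generated by $\tau$ and the values of $\chi$. Elements of $T$ fix $\tau$, and hence fix the values of every character in $\Lambda$. So $h\mapsto\mu_h$ is an injective homomorphism from $T$ to the group of cubic characters.

Thus $T$ is a 3-group, and it is trivial if $3\nmid d$. Since $T\le\mathcal G_1$, statement (★) forces $T=1$. The converse is Theorem 1.

Finally, suppose that $g\in\mathcal G_1$ inverts $\tau$ and commutes with $h\in T$. Then
$$\mu_h^{-1}\mu_g\,\chi=gh\circ\chi=hg\circ\chi=\mu_g\mu_h\,\chi.$$
So $\mu_h^2=1=\mu_h^3$, and $h=1$. ∎

## 4. The subgroup $T$ cannot be omitted

Dimension 3 is described in [AYZ] as exceptional in several respects, but neither the statement nor the proof of (★) excludes it.

**Proposition 4.** *In dimension 3 there is an algebraic simple fiducial for which $\mathbb Q(\Pi,\tau)$ is normal over $\mathbb Q$ and (★) fails.*

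*Proof.* Let $\omega=e^{2\pi i/3}$, so that $\tau=\omega^2$. For $|z|=1$, let $\Pi_z$ be the projector onto the vector $(0,1,-z)$. This is the well-known family of fiducials in dimension 3; see [A] and [DS, §2]. Directly from the definition,
$$\chi(0,0)=1,\qquad\chi(0,\pm1)=-\tfrac12,\qquad\chi(\pm1,b)=-\tfrac12z^{\mp1}\quad(b\in\mathbb Z/3).$$

Assume that $z$ is not a root of unity, and suppose $\chi=\lambda_q\cdot(\chi\circ M)$. Cubing gives $\chi^3=\chi^3\circ M$, so $M$ preserves the first coordinate. Then $\chi\circ M=\chi$ and $q=0$. Thus (S1) holds, and
$$S=\left\{\begin{pmatrix}1&0\\ b&\pm1\end{pmatrix}:\ b\in\mathbb Z/3\right\},\qquad|S|=6.$$
The matrix $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ gives (S2), so $\Pi_z$ is simple.

The group $N$ preserves the line fixed by the unique subgroup of order 3 in $S$, so $|N|\le12$. Hence (★) would give $|\mathcal G_0|\le2\,|N/S|\le4$.

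Now choose $z$ with $z^3=u=(3+\omega)/(3+\omega^2)$. The numerator and denominator are conjugate, non-associate primes of $\mathbb Z[\omega]$ of norm 7. So $|u|=1$, and $u$ is neither a root of unity nor a cube in $\mathbb Q(\omega)$.

The field $\mathbb Q(\Pi_z,\tau)=\mathbb Q(\omega,z)$ therefore has degree 6. It is normal, being the splitting field of $(x^3-u)(x^3-u^{-1})\in\mathbb Q[x]$. Its Galois group is generated by the commuting automorphisms
$$c:(\omega,z)\mapsto(\omega^{-1},z^{-1}),\qquad h:(\omega,z)\mapsto(\omega,\omega z).$$
Here $c\circ\chi=\chi\circ(-I)$ and $h(\chi(p))=\omega^{-p_1}\chi(p)$. Both satisfy (5), so $|\mathcal G_0|=6>4$. ∎

The next result concerns the second gap, the passage to the normal closure.

**Proposition 5.** *If dimension $d$ has infinitely many simple fiducials, then $|T|$ is unbounded on the algebraic ones. Hence, if (★) holds for all algebraic simple fiducials in dimension $d$, then that dimension has only finitely many simple fiducials.*

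*Proof.* Use as coordinates $x_j$ the real numbers $\chi(p)+\chi(-p)$ and $\tau\chi(p)+\tau^{-1}\chi(-p)$, for $p\in V$. They determine $\Pi$, and together with $\tau$ they generate $\mathbb Q(\Pi,\tau)$.

The fiducial conditions are polynomial, and simplicity depends only on which of the finitely many maps (3) fix $\chi$. So the simple fiducials form a semialgebraic set defined over the real algebraic numbers. If this set is infinite, some coordinate, say $x_1$, takes every value in an open interval $J$ with rational endpoints.

We use two standard facts, valid over any real closed field. A semialgebraic surjection has a semialgebraic section [vdD, Ch. 6]. A semialgebraic function $y(s)$ satisfies an identity $P(s,y(s))=0$ with $P$ a nonzero polynomial [BCR, Ch. 2].

They give simple fiducials $\Pi(s)$, for $s\in J$, with $x_1=s$ and $P_j(s,x_j)=0$. Here the $P_j$ are fixed nonzero polynomials with algebraic coefficients. Shrink $J$ so that no $P_j(s,\cdot)$ vanishes identically. There is then a constant $b$ such that
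$$[\mathbb Q(\Pi(s),\tau):\mathbb Q]\le b\,[\mathbb Q(s):\mathbb Q]\qquad\text{for all algebraic }s\in J.$$

For each $m$ there is a totally real number $s$ of degree $m$ whose splitting field $\Sigma$ has degree $m!$. Indeed, by Hilbert's irreducibility theorem, the monic rational polynomials with group $S_m$ are dense among monic real polynomials of degree $m$, so some have only real roots. After adding a rational number, we may assume $s\in J$.

For $\Pi=\Pi(s)$ we have $\Sigma\subseteq E$. The conjugacy class of $c$ lies in the normal subgroup $\operatorname{Gal}(E/\Sigma)$, which has index $m!$. Hence $|C|\ge m!$.

The elements of $C$ that fix $\Pi$ and $\tau$ form a subgroup of index at most $bm$, and they all lie in $T$. Therefore $|T|\ge(m-1)!/b$, which is unbounded. Since (★) gives $|T|\le|\mathcal G_1|\le2$, the last assertion follows. ∎

I do not know whether $T=1$ for every algebraic simple fiducial with $d>3$. By Proposition 5, this would settle, for simple fiducials, the conjecture that there are only finitely many Weyl–Heisenberg SICs in each dimension $d>3$. That conjecture is listed as open in [KL, §1.1].
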